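\documentclass[10pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ret}{\operatorname{Ret}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\G}{\mathcal{G}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\title{Short proofs of two theorems on isoclinic skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give short proofs of the theorem of Letourmy and Vendramin that
    isoclinism of skew braces preserves right nilpotency, and of its
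    application to multipermutation solutions of the Yang--Baxter equation.
    Both proofs come down to evaluating a group homomorphism on generators.
    They also show that the right nilpotency class is preserved and that the
    multipermutation level changes by at most one.
\end{abstract}

\maketitle

\section{Introduction}

Set-theoretic solutions of the Yang--Baxter equation (YBE) are often studied
through skew braces \cite{Rump,GV}. Every non-degenerate solution has a
permutation skew brace \cite{Soloviev,Bachiller}, and one would like to know
how much of this skew brace is needed to decide a given property of the
solution.

Hall's isoclinism \cite{Hall} compares groups through their commutator maps.
Letourmy and Vendramin extended it to skew braces. They proved that it preserves
right nilpotency \cite[Theorem 3.4]{LV}. They deduced that if two finite
solutions have isoclinic permutation skew braces and one of them is
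multipermutation, then so is the other \cite[Theorem 4.3]{LV}.

The known proofs of the first theorem pass to a quotient and then lift right
nilpotency back. In \cite{LV} one divides by the socle and applies two results
of \cite{CSV}. Kanrar, Roelants and Yadav \cite[\S7]{KRY} divide by a term of
the annihilator series, which is shorter and also covers $n$-isoclinism.

The second theorem has needed more. Its proof in \cite{LV} uses the first
theorem, the invariance of nilpotency of the additive group, and a
characterization of multipermutation solutions assembled from \cite{CSV} and
\cite[Theorem 4.13]{CJKVV}. A shorter route is provided by the work of Castelli
and Trappeniers \cite[\S3]{CT}, which is the closest to ours. They show that the
permutation skew brace of the retraction is the quotient of the permutation skew
brace by its socle; see \cite{GI} for earlier results in the involutive case.
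Their proof goes through the structure skew brace, its universal property, and
the description of its socle for injective solutions.

In this note we prove both theorems directly. For the first
(Theorem \ref{thm:right}), we observe that an isoclinism matches the generators
of the two right series, as it does for the lower central series of groups.
Nothing has to be lifted, and the class is preserved. The earlier proofs were
already short here, so the larger saving is in the second theorem
(Theorem \ref{thm:YB}). We follow the retractions along the socle quotients, as
in \cite{CT}, but one observation replaces the theory of the structure skew
brace: the two components of a solution can be read off from two
\emph{additive automorphisms}, each restricted to a generating set
(Lemma \ref{lem:key}). We use no nilpotency criterion and no finiteness
assumption. The only quoted facts are the basic properties of skew braces
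recalled in Section \ref{section:isoclinism} and the existence of the
permutation skew brace, which is needed to state the theorem.

\section{Skew braces and isoclinisms}
\label{section:isoclinism}

A \emph{skew brace} is a set $A$ with two group structures $A_+=(A,+)$ and
$A_\circ=(A,\circ)$ satisfying $a\circ(b+c)=a\circ b-a+a\circ c$. The two groups
have the same identity $0$, and $a'$ stands for the inverse of $a$ in $A_\circ$.
The formulas
\[
    \lambda_a(b)=-a+a\circ b,\qquad \rho_a(b)=a\circ b-a
\]
define group homomorphisms $\lambda,\rho\colon A_\circ\to\Aut(A_+)$. The
\emph{socle} $\Soc(A)=\ker\lambda\cap Z(A_+)$ and the \emph{annihilator}
$\Ann(A)=\Soc(A)\cap Z(A_\circ)$ are ideals, so the quotients by them are skew
braces. Since $\rho_a(b)=a+\lambda_a(b)-a$, we have
\begin{equation}
\label{eq:socle}
    \Soc(A)=\ker\lambda\cap\ker\rho.
\end{equation}

\begin{notation}
    Put $a*b=\lambda_a(b)-b$ and $[a,b]_+=a+b-a-b$. Let $A'$ be the additive
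    subgroup generated by all these elements; it is an ideal of $A$. We write
    $a\mapsto\overline{a}$ for the canonical map
    $A\to\overline{A}=A/\Ann(A)$. Composition of maps is denoted by
    juxtaposition.
\end{notation}

The following is the definition of \cite{LV}, with its commutative diagram
written out on elements.

\begin{defn}
    An \emph{isoclinism} from $A$ to $B$ is a pair of skew brace isomorphisms
    $\xi\colon\overline{A}\to\overline{B}$ and $\theta\colon A'\to B'$ such that
    \begin{equation}
    \label{eq:isoclinism}
        \theta(a*a_1)=b*b_1,\qquad \theta([a,a_1]_+)=[b,b_1]_+
    \end{equation}
    whenever $\xi(\overline{a})=\overline{b}$ and
    $\xi(\overline{a_1})=\overline{b_1}$. If there is such a pair, $A$ and $B$
    are \emph{isoclinic}.
\end{defn}

This relation is symmetric, as $(\xi^{-1},\theta^{-1})$ is again an isoclinism.

\section{Two isoclinism invariants}

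The \emph{right series} of $A$ starts with $A^{(1)}=A$, and $A^{(n+1)}$ is the
additive subgroup generated by the elements $a*a_1$ with $a\in A^{(n)}$ and
$a_1\in A$. One calls $A$ \emph{right nilpotent} if some term is zero. A
surjective homomorphism preserves $+$ and $*$, so it maps each term of the right
series onto the corresponding term of the image.

\begin{thm}
\label{thm:right}
    Let $(\xi,\theta)$ be an isoclinism from $A$ to $B$. Then
    $\theta(A^{(n+1)})=B^{(n+1)}$ for all $n\geq1$. In particular, $A$ is right
    nilpotent if and only if $B$ is.
\end{thm}

\begin{proof}
    The surjections $a\mapsto\xi(\overline{a})$ and $b\mapsto\overline{b}$ send
    $A^{(n)}$ and $B^{(n)}$ onto the same set $\overline{B}^{(n)}$. Hence, by
    \eqref{eq:isoclinism}, $\theta$ sends the generators $a*a_1$ of $A^{(n+1)}$
    onto the generators $b*b_1$ of $B^{(n+1)}$.
\end{proof}

The second invariant appears inside the proof of \cite[Theorem 3.4]{LV}. We
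include the argument, which we need only for the next section.

\begin{pro}
\label{pro:socle}
    If $A$ and $B$ are isoclinic, then $A/\Soc(A)\simeq B/\Soc(B)$.
\end{pro}

\begin{proof}
    An element $a$ lies in $\Soc(A)$ exactly when $a*a_1=[a,a_1]_+=0$ for all
    $a_1\in A$. So if $\xi(\overline{a})=\overline{b}$, then
    \eqref{eq:isoclinism} shows that $a\in\Soc(A)$ if and only if
    $b\in\Soc(B)$. Thus the surjection
    $A\to\overline{A}\xrightarrow{\xi}\overline{B}\to B/\Soc(B)$ has kernel
    $\Soc(A)$.
\end{proof}

\section{An application to multipermutation solutions}
\label{section:YB}

By a \emph{solution} $(X,r)$ we mean a non-empty set $X$, possibly infinite,
with a bijection $r(x,y)=(\sigma_x(y),\tau_y(x))$ of $X\times X$ such that all
the maps $\sigma_x$ and $\tau_x$ are bijective and
\[
    (r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).
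\]

The \emph{retraction} $\Ret(X,r)$ is the solution induced by $r$ after
identifying $x$ and $y$ whenever $\sigma_x=\sigma_y$ and $\tau_x=\tau_y$. Write
$x\sim_k y$ if $x$ and $y$ have the same image in the $k$-th iterate
$\Ret^k(X,r)$. By definition,
\begin{equation}
\label{eq:ret}
    x\sim_{k+1}y\iff
    \sigma_x(z)\sim_k\sigma_y(z)\text{ and }\tau_x(z)\sim_k\tau_y(z)
    \text{ for all }z\in X.
\end{equation}
The solution is \emph{multipermutation} if $|\Ret^m(X,r)|=1$ for some $m\geq1$,
and the least such $m$ is its \emph{level}.

\begin{defn}
    Let $(X,r)$ be a solution and $A$ a skew brace. We call a map
    $f\colon X\to A$ \emph{generating} if $f(X)$ generates $A_\circ$ and, for
    all $x,y\in X$,
    \begin{align}
        \label{eq:sigma}
        \lambda_{f(x)}(f(y))&=f(\sigma_x(y)),\\
        \label{eq:product}
        f(x)\circ f(y)&=f(\sigma_x(y))\circ f(\tau_y(x)).
    \end{align}
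\end{defn}

The two equations say that $f$ is a homomorphism from $(X,r)$ to the solution
associated with $A$. A generating map followed by a surjective skew brace
homomorphism is again generating.

The \emph{permutation skew brace} $\G(X,r)$ has as its multiplicative group the
subgroup of $\Sym(X)\times\Sym(X)$ generated by the pairs
$(\sigma_x,\tau_x^{-1})$. All we use about its addition is that
\[
    X\to\G(X,r),\qquad x\mapsto(\sigma_x,\tau_x^{-1}),
\]
is a generating map; see \cite[\S2]{CT}. This is the skew brace of
\cite[Theorem 3.11]{Bachiller}, to which \cite{LV} refers; its various
descriptions by permutations are compared in \cite{CJKVV}. Two solutions are
\emph{permutation isoclinic} if their permutation skew braces are isoclinic.

\begin{lem}
\label{lem:key}
    Let $f\colon X\to A$ be a generating map.
    \begin{enumerate}
        \item The elements $f(x)$ and $f(y)$ have the same image in $A/\Soc(A)$
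        if and only if $f\sigma_x=f\sigma_y$ and $f\tau_x=f\tau_y$.
        \item If $f$ is constant, then $\Soc(A)=A$.
    \end{enumerate}
\end{lem}

\begin{proof}
    By \eqref{eq:product} and \eqref{eq:sigma},
    \[
        f(y)\circ f(\tau_y(x))'=f(x)'\circ\lambda_{f(x)}(f(y))=f(x)'+f(y),
    \]
    where the last step is $a'\circ c=a'+\lambda_a^{-1}(c)$. Subtracting $f(y)$
    on the right gives $\rho_{f(y)}(f(\tau_y(x))')=f(x)'$. Thus, for all
    $x,z\in X$,
    \begin{equation}
    \label{eq:both}
        \lambda_{f(x)}(f(z))=f(\sigma_x(z)),\qquad
        \rho_{f(x)}^{-1}(f(z)')=f(\tau_x(z))'.
    \end{equation}
    Put $S=f(X)$ and $T=\{s':s\in S\}$. Since $S$ generates $A_\circ$, it
    follows from \eqref{eq:both} that every $\lambda_a$ permutes $S$ and every
    $\rho_a$ permutes $T$.

    Both $S$ and $T$ generate $A_+$. Indeed, the additive subgroup generated by
    $S$ is $\lambda$-invariant, so it is closed under $a\circ b=a+\lambda_a(b)$
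    and $a'=-\lambda_a^{-1}(a)$, and hence equals $A$. As for $T$, it contains
    $\rho_s(s')=-s$ for every $s\in S$.

    An automorphism is determined by its values on generators. So, by
    \eqref{eq:both},
    \[
        f\sigma_x=f\sigma_y\iff\lambda_{f(x)}=\lambda_{f(y)},\qquad
        f\tau_x=f\tau_y\iff\rho_{f(x)}=\rho_{f(y)},
    \]
    and (1) follows from \eqref{eq:socle}. If $f$ is constant, then $S$ and $T$
    are singletons. Hence $\lambda_a=\rho_a=\id$ for all $a\in A$, which is (2).
\end{proof}

\begin{thm}
\label{thm:YB}
    Let $(X,r)$ and $(Y,s)$ be permutation isoclinic solutions, and let
    $m\geq1$. If $|\Ret^m(X,r)|=1$, then $|\Ret^{m+1}(Y,s)|=1$. In particular,
    one of the solutions is multipermutation if and only if the other one is.
\end{thm}

\begin{proof}
    Put $A_1=\G(X,r)$ and $A_{k+1}=A_k/\Soc(A_k)$. Let $f_k\colon X\to A_k$ be
    the generating map induced by $x\mapsto(\sigma_x,\tau_x^{-1})$. Then
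    \begin{equation}
    \label{eq:fibres}
        x\sim_k y\iff f_k(x)=f_k(y).
    \end{equation}
    For $k=1$ this is the definition of the retraction. If it holds for $k$,
    then by \eqref{eq:ret} the relation $x\sim_{k+1}y$ means that
    $f_k\sigma_x=f_k\sigma_y$ and $f_k\tau_x=f_k\tau_y$. By
    Lemma \ref{lem:key}(1), this is equivalent to $f_{k+1}(x)=f_{k+1}(y)$.

    Define $B_k$ in the same way from $(Y,s)$. Proposition \ref{pro:socle} gives
    $A_2\simeq B_2$, and hence $A_k\simeq B_k$ for all $k\geq2$. If
    $|\Ret^m(X,r)|=1$, then $f_m$ is constant by \eqref{eq:fibres}, so
    $A_{m+1}=\{0\}$ by Lemma \ref{lem:key}(2). Therefore $B_{m+1}=\{0\}$, and
    \eqref{eq:fibres} applied to $(Y,s)$ yields $|\Ret^{m+1}(Y,s)|=1$. The last
    assertion follows by symmetry.
\end{proof}

\begin{rem}
    The levels of permutation isoclinic multipermutation solutions thus differ
    by at most one. This bound also follows from Proposition \ref{pro:socle}
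    together with \cite[\S3]{CT}. It is attained: \cite[\S4]{LV} exhibits a
    solution of level two that is permutation isoclinic to the flip, whose level
    is one.
\end{rem}

\begin{rem}
    The expression of the second component of the solution of a skew brace
    through $\rho$, which underlies \eqref{eq:both}, and the equality
    \eqref{eq:socle} are both in \cite[\S2]{Bachiller}. Lemma \ref{lem:key} is
    a form of the result of \cite[\S3]{CT} that a cycle base of $A$ has
    permutation skew brace $A/\Soc(A)$. Our contribution to it is the direct
    proof, which stays inside $A$.
\end{rem}

\end{document}
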